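\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\fH{{\mathfrak H}}
\def\fq{{\mathfrak q}}
\def\fn{{\mathfrak n}}
\def\vep{{\varepsilon}}
\def\val{{\mathrm v}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\PGL{{\mathrm{PGL}}}
\def\Log{{\mathrm{Log}}}
\def\Hom{{\mathrm{Hom}}}
\def\rb{{\bar\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{On $5x^2+z^{2n}=y^5$ and a conjecture of\\ Laradji, Mignotte and Tzanakis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation of the title is shown to have no solution in non-zero integers with $x,y$ coprime, for any $n\geq 2$
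(Theorem 1.1). Taking $z$ prime, we obtain the complete solution of $5x^2+q^{2n}=y^5$ (Corollary 1.2) and thereby
prove a conjecture of Laradji, Mignotte and Tzanakis. The exponents $2,3,5$ are treated by descent in Section 2.
The other prime exponents are treated in Sections 3 and 4, by means of a Frey curve over $\Q(\sqrt5)$, a count of
Hilbert newforms with prescribed ramification, and Mazur's method combined with a theorem of Kato.
No machine computation is needed.
\end{abstract}

\section{Introduction}
The equation $px^2+q^{2n}=y^p$, with $p,q$ odd primes and $x,y$ coprime, was considered by Abu Muriefah \cite{AM}.
Laradji, Mignotte and Tzanakis \cite{LMT} pointed out an error in that paper and proved that there are no solutions
when $p>3$ and $p\equiv 3\pmod 8$. Most of their work concerns the case $p=5$, that is,
\begin{equation}\label{eq prime}
5x^2+q^{2n}=y^5\,,\qquad x,y,n>0\,,\quad (x,y)=1\,.
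\end{equation}
This has a solution with $n=1$ whenever $q=2000v^4-200v^2+1$, and they conjectured that it is insoluble for all
other $q$. For solutions with $n>1$, their Theorem 1.1 gives $q\equiv1\pmod{600}$, $q>3\cdot10^9$, no prime factor
of $n$ below $17$, and an upper bound for $n$. (The bound stated there is $820$; the 2020 revision of \cite{LMT}
corrects the underlying estimate, for prime $n$, to $n\leq 1153$.) It also shows that there is at most one solution
for each $q$, and that $y=20v^2+1$ for an integer $v$.

The strongest later result known to us is due to Cazorla Garc\'{\i}a, Koutsianas and Villagra Torcomian \cite{CKV}.
Using Frey hyperelliptic curves, they prove that $5x^2+z^{2n}=y^5$ has no primitive solution with $2\mid x$ and
$3\mid y$ when $n\geq7$ is a prime other than $11$. This settles the conjecture when $3\nmid v$.
The obstacle to the modular method is the solution $(x,y,z)=(0,1,1)$, which exists for every $n$ and gives rise to
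newforms with complex multiplication. In \cite{CPV} such newforms are discarded for large exponents, assuming a
conjecture from Darmon's program. For the neighbouring equation $x^2+z^{2n}=y^5$, Chen \cite{Chen} treated the primes
$n>17$ with $n\equiv1\pmod4$.

Our main result needs no congruence condition, no primality of $z$ and no bound on the exponent.
\begin{theorem}\label{th main}
For every integer $n\geq2$, the equation
\begin{equation}\label{eq main}
5x^2+z^{2n}=y^5\,,\qquad xyz\neq0\,,\quad (x,y)=1
\end{equation}
has no solution in integers $x,y,z$.
\end{theorem}
\begin{corollary}\label{cor conj}
Let $q$ be a prime. Equation \eqref{eq prime} is soluble if and only if $q=2000v^4-200v^2+1$ for a positive integer
$v$. In that case its only solution is
\[
(x,y,n)=\bigl(10v(80v^4-40v^2+1),\,20v^2+1,\,1\bigr)\,.
\]
\end{corollary}
{\em Remark}. Neither $n\geq2$ nor coprimality can be dropped from Theorem \ref{th main}, since
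$5\cdot410^2+1801^2=21^5$ and $5(6\cdot181^2)^2+181^4=181^5$. We do not use, and do not solve, the auxiliary equation
$5x^2-4=y^n$ of \cite{LMT}.

Theorem \ref{th main} is obtained by putting together Proposition \ref{prop small}, Theorem \ref{th CM} and
Theorem \ref{th cusp}. Theorem \ref{th CM} says that the $n$-torsion of our Frey curve looks like that of a curve with
complex multiplication. We compute no newforms; we show instead that there are too few of them for a certain group of
eight quadratic twists to have a free orbit. Theorem \ref{th cusp} shows that this property is incompatible with the
bad reduction of the Frey curve. Its proof follows the method of Mazur \cite{Mazur}, which was carried over to Cartan
modular curves by Momose \cite{Momose} and Darmon--Merel \cite{DM}, and to their quadratic twists by Ellenberg
\cite{Ell}. Here the two irrational points of order $2$ on the Frey curve allow us to twist by a character of order
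$4$. The non-vanishing that the method requires comes from an intersection number of modular symbols, a device used
by Merel \cite{Merel}. In our case this number can be evaluated in closed form, which is why all primes $n\geq7$ are
covered.

\section{The equation $5x^2+z^{2n}=y^5$ for $n=2,3,5$}
This section contains the factorization on which the paper rests (Proposition \ref{prop param}) and the treatment
of the small exponents (Proposition \ref{prop small}). Throughout the paper we put
\[
k=\Q(\sqrt5),\quad \vep=\frac{1+\sqrt5}2,\quad \cO=\Z[\vep],\quad
\delta=25+10\sqrt5,\quad \theta=\sqrt\delta\,.
\]
The ring $\cO$ is principal, and $2$ and $3$ are primes in it. We have $\delta=(\vep\sqrt5)^3=15+20\vep$. Thus
$\delta$ is totally positive, $\delta\equiv-1\pmod4$, and
\[
k(\sqrt{-\delta})=\Q(\zeta_5)\,,\qquad k(\theta)=\Q(\zeta_{20}+\zeta_{20}^{-1})\,.
\]
We write $G_k$ for the absolute Galois group of $k$, and $\chi_d$ for the character attached to the adjunction of
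$\sqrt d$.

We recall descent by $2$-isogeny over $\Q$ or $k$ \cite[X.4]{Sil}. On $Y^2=X^3+AX^2+BX$ the class of $X$ modulo
squares defines a homomorphism, which sends $(0,0)$ to $B$. Its image consists of the classes of those divisors $d$ of
$B$ for which $du^4+Au^2v^2+(B/d)v^4$ is a square for some coprime $u,v$. If the image has order $2$ both for this
curve and for $Y^2=X^3-2AX^2+(A^2-4B)X$, the rank is zero.

\begin{lemma}\label{lem quartic}
If $s,t$ are non-zero integers, neither of the numbers $s^4\pm50s^2t^2+125t^4$ is a square.
\end{lemma}
\begin{proof}
Let $C_A$ be the curve $Y^2=X^3+AX^2+125X$. A square value gives a rational point with $X=s^2/t^2$ on $C_{\pm50}$,
whose $2$-isogenous curve is isomorphic to $C_{\mp25}$. For all four curves the image of the descent map lies between
$\{1,5\}$ and $\{\pm1,\pm5\}$. Consider $-u^4+Au^2v^2-125v^4$ with $u,v$ coprime. It is negative if $A<0$, and it is
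$\equiv3\pmod4$ if $A=25$. If $A=50$ it equals $500v^4-(u^2-25v^2)^2$, which is $\equiv3\pmod4$ for $uv$ even and
$\equiv20\pmod{32}$ for $uv$ odd. So $-1$ is never in the image, and the ranks are zero.

The curve $C_{50}$ has $2$ points modulo $3$, while $C_{-50}$ has $6$ points modulo $3$ and $10$ modulo $7$. Hence
$(0,0)$ is the only affine rational point on either curve.
\end{proof}

\begin{proposition}\label{prop param}
Let $x,y,z$ satisfy \eqref{eq main} with $n\geq1$. There are non-zero integers $a,b$ of opposite parity, with
$(5a,b)=1$, such that
\begin{equation}\label{eq param}
x=5a(b^4-10a^2b^2+5a^4)\,,\qquad y=b^2+5a^2\,,\qquad z^n=bF\,,
\end{equation}
where $F=b^4-50a^2b^2+125a^4$. The integer $|F|$ is not a square; in particular $|F|>1$. Both $|b|$ and $|F|$ are
$n$-th powers, and
\[
\beta:=b^2-\delta a^2
\]
has norm $F$, is prime to $10ab$, and is a unit times an $n$-th power in $\cO$.
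\end{proposition}
\begin{proof}
A prime dividing $y$ and $z$ would divide $x$. Hence $(y,z)=1$, and so $5\nmid y$. If $y$ were even, the left side of
\eqref{eq main} would be $\equiv6\pmod8$, so $y$ is odd. Therefore $z^n\pm x\sqrt{-5}$ are coprime in
$\Z[\sqrt{-5}]$. This ring has class number $2$ and units $\pm1$, so $z^n+x\sqrt{-5}=(b+a\sqrt{-5})^5$. This gives
\eqref{eq param} and the conditions on $a,b$.

Clearly $(F,10ab)=1$ and $F\equiv1\pmod4$. So $-F$ is not a square, and neither is $F$, by Lemma \ref{lem quartic}.
Finally, $\beta$ and its conjugate have product $F$ and difference $\pm20\sqrt5a^2$, so they are coprime. The
assertions about $n$-th powers follow.
\end{proof}

Corollary \ref{cor conj} now follows from Theorem \ref{th main}. Indeed, we must have $n=1$ and $q=bF$ with $|F|>1$.
So $b=\pm1$, $a=2v$, and $q=F=2000v^4-200v^2+1$. Since $x>0$ we have $v>0$, so $q$ determines $v$, and
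\eqref{eq param} gives the stated $x,y$. Conversely, these values satisfy the equation, and they are coprime
because $y<q$.

\begin{proposition}\label{prop small}
Equation \eqref{eq main} has no solution with $n\in\{2,3,5\}$.
\end{proposition}
\begin{proof}
The case $n=2$ is contained in Proposition \ref{prop param}.

Let $n=5$. Then $y\equiv z^2\pmod5$. Put $s=y+z^2$ and $5t=y-z^2$, so that $5\nmid s$ and $t\neq0$. The integer
$\Phi=(y^5-z^{10})/(y-z^2)$ satisfies
\[
16\Phi=5(s^4+50s^2t^2+125t^4)\,.
\]
The only possible common prime factor of $\Phi$ and $y-z^2$ is $5$, and $5\,\|\,\Phi$. From $x^2=(y-z^2)\Phi/5$ we
see that $\Phi/5$ is a square, contrary to Lemma \ref{lem quartic}.

Let $n=3$, so that $b=b_1^3$ and $\beta=\vep^j\alpha^3$ with $j\in\{0,1,2\}$. In $\cO/2=\F_4$ we have
$\beta=\alpha^3=1$, while $\vep$ has order $3$. So $j=0$, and
\[
P=(-\alpha/b_1^2\,,\ \theta a/b)
\]
lies on $Y^2=X^3+1$. It comes from a $k$-point of the quadratic twist by $\delta$. This twist and its $2$-isogenous
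curve are
\[
Y^2=X(X^2-3\delta X+3\delta^2)\,,\qquad Y^2=X(X^2+6\delta X-3\delta^2)\,.
\]
We show that they have rank zero over $k$. The polynomials $T^2-3T+3$ and $T^2+6T-3$ are irreducible modulo $5$. So
on both curves the quadratic factor, and therefore $X$, has even valuation at $\sqrt5$. Both descent images thus lie
in $\langle-1,\vep,3\rangle$. On the first curve a non-zero $X$ is totally positive, so the image is $\{1,3\}$.

The second image contains $-3$, and it suffices to show that it contains none of the units $d=-1,\pm\vep$. Suppose that
\[
w^2=du^4+6\delta u^2v^2-3\delta^2d^{-1}v^4
\]
with $u,v\in\cO$ coprime. Then $3\nmid u$, as otherwise $3\,\|\,w^2$. So $d$ is a square in $\cO/3=\F_9$. This
excludes $\pm\vep$, whose norm is $-1$. For $d=-1$ we get
\[
w^2+s^2=12\delta^2v^4\,,\qquad s=u^2-3\delta v^2\equiv u^2-v^2\pmod4\,.
\]
Since $-1$ is not a square in $\cO/4$, we have $2\mid s$. Hence $u\equiv v\not\equiv0\pmod2$ and $4\mid s$. But then
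$(w/2)^2\equiv-(\delta v^2)^2\pmod4$, which is impossible.

It follows that $P$ is a torsion point over $k(\theta)$. The primes $19$ and $41$ split completely in that field, and
$Y^2=X^3+1$ has $12$ and $42$ points modulo them. So the torsion consists of the six points defined over $\Q$. This
forces $a=0$, a contradiction.
\end{proof}

\section{The Frey curve attached to $b^2-\delta a^2$}
It remains to treat prime exponents $n\geq7$. We fix such an $n$ and a solution of \eqref{eq main}, and we take
$a,b,\beta$ from Proposition \ref{prop param}. Consider the curve
\[
E:\ Y^2=X^3+2\delta aX^2+\delta b^2X\,,\qquad \Delta=-64\delta^3b^4\beta\,,\quad c_4=16\delta(4\delta a^2-3b^2)\,,
\]
and let $\rb$ be the representation of $G_k$ on $E[n]$. Our aim in this section is the following.
\begin{theorem}\label{th CM}
There is an endomorphism $J$ of $E[n]$ such that
\begin{equation}\label{eq J}
\mathrm{tr}\,J=0\,,\qquad \det J=1\,,\qquad sJs^{-1}=\chi_{-1}(s)J\quad\text{for all } s\in G_k\,.
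\end{equation}
\end{theorem}

At every prime not dividing $10$, the curve $E$ is semistable and $n$ divides the valuation of its minimal
discriminant. At $\sqrt5$ the valuations of $\Delta$ and $c_4$ are $9$ and $3$. So the reduction there is potentially
good, and inertia acts through a cyclic group of order $4$. These properties also hold for the quadratic twists of $E$
by $\pm2\delta$.

We use modularity \cite{FLS} and the level lowering theorem of Fujiwara, Jarvis and Rajaei, in the following special
case of \cite[Theorem 7]{FS}.
\begin{quote}
Let $n\geq7$ be prime. Suppose that an elliptic curve over $k$ has irreducible $n$-torsion and that, at every prime not
dividing $10$, it is semistable with minimal discriminant of valuation divisible by $n$. Then its $n$-torsion is a
reduction of an $n$-adic representation $\rho_\pi$ attached to a Hilbert newform $\pi$ of parallel weight $2$ and
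trivial character. The level of $\pi$ divides the conductor of the curve and is divisible by no prime other than $2$
and $\sqrt5$.
\end{quote}
In this section all newforms have parallel weight $2$ and trivial character, and are identified with their automorphic
representations. The {\em type} of a newform or an elliptic curve at $2$ or $\sqrt5$ is the restriction of its $n$-adic
representation to the inertia group. We use freely the compatibility of $\rho_\pi$ with the local Langlands
correspondence \cite{Car,Tay}.

\medskip
{\em The type at $2$}. Let $U$ be the ring of integers of the maximal unramified extension $\Q_2^{\rm nr}$ of $\Q_2$.
This field contains the completion $k_2$.
\begin{lemma}\label{lem 2adic}
The curves
\[
C_{m,w}:\ (1+2w)y^2=x^3+4mx^2-x\,,\qquad m,w\in U\,,\quad w^4+w\equiv m\pmod2\,,
\]
all have the same type $\sigma$. It is irreducible, its image is the quaternion group $Q_8$, and its conductor exponent
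is $5$. Moreover $\sigma\otimes\chi_d\cong\sigma$ for every unit $d$ of $k_2$.
\end{lemma}
\begin{proof}
Put $d=1+2w$. The model $Y^2=X^3+4mdX^2-d^2X$ has discriminant $64d^6(1+4m^2)$. After $X\mapsto X+d$ its last two
coefficients are $2d^2(1+4m)$ and $4md^3$. Tate's algorithm gives Kodaira symbol III and conductor exponent $5$.
As this is odd and the type has determinant $1$, the type is not a sum of two characters.

Let $L=\Q_2^{\rm nr}(C_{0,0}[3])$. We show that $C_{m,w}$ has good reduction over $L$. Let $(r,t)$ be a point of order
$3$ on $C_{0,0}$, and let $s$ be the slope of the tangent there. Then
\[
x^3-x=(x-r)^3+\bigl(t+s(x-r)\bigr)^2\,,
\]
that is, $s^2=3r$, $2st=3r^2-1$ and $t^2=r^3-r$. Since $3r^4-6r^2-1=0$, the numbers $r,s$ are units and $t$ is
integral. From $r^2-1=2(st-r^2)$ we see that $(r+1)^2$ and $t^2$ are divisible by $2$, and that
$\eta:=t^2/2=r(st-r^2)$ is a unit. Further,
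\[
t^2-(r+1)^2=2(r+1)\bigl(st-r(r+1)\bigr)\equiv0\pmod4\,,
\]
so $t\equiv r+1\pmod 2$. Altogether,
\[
s^4\equiv r^2\equiv1\,,\qquad t\equiv1+s^2\,,\qquad \eta\equiv s+s^2+s^3\pmod2\,.
\]
Put $\lambda=w^2+w(1+s)$. These congruences give $\lambda^2+t\lambda\equiv w^4+w+w\eta\pmod 2$, whence
\begin{equation}\label{eq const}
mr^2-w\eta-d(\lambda^2+t\lambda)\equiv0\pmod2\,.
\end{equation}
Substitute $x=r+2X$ and $y=t+2sX+2\lambda+2tY$ in $C_{m,w}$ and divide by $8$. The result is
\[
d\eta(Y^2+Y)+dt(sX+\lambda)Y=X^3+(2m-ws^2)X^2+(2mr-wst-ds\lambda)X+c\,,
\]
where $2c$ is the left side of \eqref{eq const}. This equation is integral. Its reduction is smooth, because $d\eta$
is a unit and $t$ is not.

So all the types factor through $\mathrm{Gal}(L/\Q_2^{\rm nr})\subseteq\SL_2(\F_3)$. This is a $2$-group, as the
equation for $r$ is biquadratic, and hence it is contained in $Q_8$. Since the types are irreducible, the group is
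$Q_8$ and they all equal its unique irreducible representation of degree $2$. Finally, up to a square, a unit of $k_2$
has the form $1+2w$ with $w$ an integer of $k_2$. Then $w^4+w\equiv0\pmod2$, and the last assertion follows by
comparing $C_{0,w}$ with $C_{0,0}$.
\end{proof}

Suppose that $a$ is even. We have $-\delta=\mu^2$ with $\mu=1+2u$, where $u\in U$ satisfies $u^2+u=-4-5\vep$. Hence
$u^4+u\equiv\vep^2+\vep\equiv1\pmod2$. Over $\Q_2^{\rm nr}$ the curve $E$ is $Y^2=X^3+4mdX^2-d^2X$ with
\[
d=\mu b=1+2w\,,\qquad w^4+w\equiv1\,,\qquad m=-\frac{\mu a}{2b}\equiv\frac a2\pmod2\,.
\]
Apply Lemma \ref{lem 2adic} to $E$ if $a/2$ is odd, and to its twist by $\mu$ if $a/2$ is even. The type of $E$ at $2$
is therefore
\begin{equation}\label{eq type}
\sigma_E=\begin{cases}
\sigma\,,\ \text{the type of } Y^2=X^3-X\,, & \text{if } a\equiv2\pmod4\,,\\
\sigma\otimes\chi_\mu\,,\ \text{the type of } Y^2=X^3+\delta X\,, & \text{if } a\equiv0\pmod4\,.
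\end{cases}
\end{equation}
(The last curve is the case $(a,b)=(0,1)$ of the same computation.) The character $\chi_\mu$ has conductor exponent at
most $2$. So in both cases $\sigma_E$ has all the properties of $\sigma$ listed in the lemma.

\medskip
{\em Counting newforms}. We count newforms by their types, as in \cite{Wein}, using the icosians, as in \cite{Dem}.
Let $B$ be the quaternion algebra over $k$ ramified exactly at the two real places, and let $R$ be a maximal order.
It has class number one, and $A=R^\times/\cO^\times$ is the alternating group $A_5$. Hence
\[
B^\times\backslash\widehat B^\times/\widehat k^\times=A\backslash K\,,\qquad
K=\prod_{\mathfrak p}K_{\mathfrak p}\,,\quad K_{\mathfrak p}=\PGL_2(\cO_{\mathfrak p})\,.
\]
By the Jacquet--Langlands correspondence, the finite part of every newform occurs in the space of functions on this
set. Frobenius reciprocity then gives, for every finite-dimensional smooth representation $T$ of $K$,
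\begin{equation}\label{eq count}
\#\{\pi:\ \Hom_K(T,\pi)\neq0\}\ \leq\ \dim T^A\,.
\end{equation}

Let $\chi$ be a character of $\F_5^\times$ of order $4$. Let $W$ be the representation of $\PGL_2(\F_5)$, of degree
$6$, induced from the character $\mathrm{diag}(u,v)\mapsto\chi(u/v)$ of the Borel subgroup. We view $W$ as a
representation of $K_{\sqrt5}$. An involution of $A$ is represented by a quaternion with square $-1$, whose eigenvalues
modulo $\sqrt5$ are $\pm2$. So its trace on $W$ is $2\chi(-1)=-2$.

We call a newform {\em quartic} if its type at $\sqrt5$ is $\chi\oplus\chi^{-1}$. Its component at $\sqrt5$ is then a
tamely ramified principal series, which contains $W$. Every newform $\pi$ obtained by lowering the level of $E$, or of
one of the above twists, is quartic. Indeed, the kernel of reduction is a pro-$n$ group, so wild inertia at $\sqrt5$
acts trivially in $\rho_\pi$. A generator of tame inertia is conjugate to its fifth power, so its eigenvalues
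$\alpha^{\pm1}$ satisfy $\alpha^4=1$ or $\alpha^6=1$. Their reductions have order $4$, so $\alpha$ has order $4$.

\begin{lemma}\label{lem b odd}
The integer $b$ is odd.
\end{lemma}
\begin{proof}
Suppose that $b$ is even, so that $2^7\mid b$. Choose the sign with $\pm a\equiv1\pmod4$. The twist $E_1$ of $E$ by
$\pm2\delta$ has the model
\[
Y^2+XY=X^3+\frac{\pm a-1}4X^2+\frac{b^2}{64\delta}X\,,
\]
so it is semistable at $2$.

We check that $E_1[n]$ is irreducible. Otherwise let $\varphi:G_k\to\F_n^\times$ be the character of a stable line.
It is unramified at the finite primes not dividing $5n$, and it has order $4$ on inertia at $\sqrt5$. On inertia at a
prime $\fn\mid n$ it is trivial or cyclotomic \cite[\S\S1.11--1.12]{Serre}. Let $S$ be the set of $\fn$ of the second
kind. Apply the reciprocity law to the totally positive unit $\vep^2=-1+\vep\sqrt5$. We obtain
\[
\prod_{\fn\in S}N_{k_\fn/\Q_n}(\vep^2)\equiv-1\pmod n\,.
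\]
If $S$ contains none or all of the primes above $n$, the product is $1$. Otherwise $n$ splits, $S=\{\fn\}$, and $\fn$
divides $\vep^2+1=\vep\sqrt5$. Both cases are absurd.

Level lowering now gives a quartic newform, unramified outside $10$, with an Iwahori-fixed vector at $2$.
By \eqref{eq count} we have $(V\otimes W)^A\neq0$, where $V$ is the permutation representation of $K_2$ on
$\mathbb P^1(\F_4)$. The kernel of $A\to\PGL_2(\F_4)$ is a $2$-group and $A$ is simple, so this map is an isomorphism.
Hence $(V\otimes W)^A\cong W^{A_4}$. But already the invariants in $W$ of the four-group in $A_4$ have dimension
$(6-3\cdot2)/4=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th CM}]
By Lemma \ref{lem b odd}, $a$ is even, so \eqref{eq type} applies. In particular the image of $\rb$ contains $Q_8$,
and $\rb$ is absolutely irreducible. Let $\pi$ be a newform obtained by lowering the level. Let $\cS$ be the set of
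quartic newforms that are unramified outside $10$ and have type $\sigma_E$ at $2$.
\begin{quote}
{\em First Claim}: The twists $\pi\otimes\chi_d$, for the eight square classes $d\in\langle-1,\vep,\sqrt5\rangle$,
belong to $\cS$.
\end{quote}
Proof: Wild inertia at $2$ acts in $\rho_\pi$ through the same quotient $Q_8$ as in $\rb$, and irreducibly. So the type
of $\pi$ at $2$ is the twist of $\sigma_E$ by a tame character. Comparing determinants, the square of this character
is trivial. Since tame inertia at $2$ has no quotient of order $2$, we get $\pi\in\cS$. Twisting by $\chi_d$ preserves
$\sigma_E$, because $d$ is a unit at $2$. It preserves $\chi\oplus\chi^{-1}$, because $\chi^3=\chi^{-1}$.
\begin{quote}
{\em Second Claim}: $\#\cS\leq8$, and $\#\cS\leq6$ if $a\equiv2\pmod4$.
\end{quote}
Proof: The component $\pi_2$ is supercuspidal with conductor exponent $5$, that is, of normalized level $3/2$. By
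\cite[\S\S13, 15, 25.2]{BH} it is compactly induced from a character of $L^\times U^2$. Here $L/k_2$ is a ramified
quadratic extension, and $U^2=1+\mathfrak P^2$, where $\mathfrak P$ is the radical of the Iwahori order normalized by
$L^\times$. The Iwahori subgroup has index $5$ in $\GL_2(\cO_2)$. The group $U^2$ has index $9\cdot16$ in the Iwahori
subgroup and index $3\cdot4$ in $\cO_L^\times U^2$. So the image $K'$ of $\cO_L^\times U^2$ in $K_2$ has index $60$.
It is a pro-$2$ group, since $L$ and $k_2$ have the same residue field.

Let $V$ be the representation of $K_2$ induced from the above character of $K'$. As $\sigma_E$ is irreducible, the
component at $2$ of any newform of type $\sigma_E$ is an unramified twist of $\pi_2$, and so it contains $V$. The
elements of order $3$ or $5$ in $A$ have no conjugate in $K'$, so their trace on $V$ is $0$. If $t$ is the trace on $V$
of the $15$ involutions of $A$, then
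\[
\dim V^A=\frac{60+15t}{60}\,,\qquad \dim(V\otimes W)^A=\frac{360-30t}{60}=8-2\dim V^A\,.
\]
By \eqref{eq count}, $\#\cS\leq8-2\dim V^A$. If $a\equiv2\pmod4$, the newform attached to $Y^2=X^3-X$ over $k$ is
unramified outside $2$ and has type $\sigma_E$. In that case \eqref{eq count} also gives $\dim V^A\geq1$.
\begin{quote}
{\em Third Claim}: $\pi\otimes\chi_{-1}\cong\pi$.
\end{quote}
Proof: Suppose that the eight twists of $\pi$ are distinct. Then $4\mid a$ and the twists exhaust $\cS$. But $\cS$
contains the newform of $Y^2=X^3+\delta X$, which is fixed by $\chi_{-1}$, a contradiction. So
$\pi\otimes\chi_d\cong\pi$ for some non-trivial class $d$, and $\pi$ is induced from $k(\sqrt d)$. This field is
totally imaginary, because $\pi$ is a discrete series at both real places. Hence $d=-1$ or $d=-\vep\sqrt5$. In the
second case the field is $\Q(\zeta_5)$, which is unramified at $2$, and $\sigma_E$ would be reducible. So $d=-1$.

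It follows that, in a suitable basis over $\overline\F_n$, the matrix $\rb(s)$ is diagonal when $\chi_{-1}(s)=1$ and
antidiagonal otherwise. Let $J$ generate the image under $\rb$ of inertia at $\sqrt5$. It has order $4$ and determinant
$1$, and it is diagonal because $\chi_{-1}$ is unramified at $\sqrt5$. So its eigenvalues are $\pm\sqrt{-1}$, and
\eqref{eq J} holds.
\end{proof}

\section{The equation $5x^2+z^{2n}=y^5$ when $n\geq7$ is prime}
We complete the proof of Theorem \ref{th main} by means of the following result.
\begin{theorem}\label{th cusp}
Let $n\geq7$ be prime. Let $E'/k$ be an elliptic curve with $k(E'[2])=k(\theta)$, and suppose that $E'[n]$ has an
endomorphism $J$ satisfying \eqref{eq J}. Then there is no prime $\fq\nmid10$ of $k$, of degree one, such that

\emph{(i)}\; $E'$ has multiplicative reduction at $\fq$, and $2n$ divides the valuation of $j(E')$;

\emph{(ii)}\; the $k$-rational point of order $2$ reduces to the node.
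\end{theorem}
To deduce Theorem \ref{th main}, take the curve
\[
E':\ Y^2=X^3-4\delta aX^2-4\delta\beta X=X(X-2\delta a-2\theta b)(X-2\delta a+2\theta b)\,.
\]
It is $2$-isogenous to $E$, so Theorem \ref{th CM} provides $J$. Its discriminant is $2^{12}\delta^3b^2\beta^2$. By
Proposition \ref{prop param}, $\beta$ has a prime divisor $\fq$, this prime does not divide $10ab$, and (i) and (ii)
hold at $\fq$. The degree of $\fq$ is one, since $25+10\sqrt5\equiv(b/a)^2\pmod\fq$. This contradicts
Theorem \ref{th cusp}. So \eqref{eq main} has no solution for any prime $n\geq7$, and hence, by Proposition
\ref{prop small}, for any $n\geq2$.

From now on the letters $a,b,x,z$ no longer refer to a solution of \eqref{eq main}.

\begin{proof}[Proof of Theorem \ref{th cusp}]
Suppose that such a prime $\fq$ exists, and let $q$ be its norm. We regard $\overline\Q$ as a subfield of $\C$ and fix
an embedding $\overline\Q\to\overline\Q_q$ inducing $\fq$. The words {\em integral} and {\em unit} refer to the
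valuation $\val$ with $\val(q)=1$. Over $\overline\Q_q$, the curve $E'$ is a Tate curve with parameter $t$, and
$\nu:=\val(t)/2n$ is a positive integer. The two subgroups $C_1,C_2$ of order $2$ that are not $k$-rational are
interchanged by $\mathrm{Gal}(k(\theta)/k)$. By (ii) we may number them so that $C_1=\mu_2$. Then $C_2$ is generated by
a square root of $t$. We argue in four steps.

\medskip
{\em Step 1: Two facts about $q$-adic logarithms.}
Let $D$ be a divisor of degree $0$ and $\omega$ a regular differential on a modular curve, both defined over
$\overline\Q$. Let $\Log(D,\omega)$ be the value of $\omega$ on the $q$-adic logarithm of the class of $D$ in the
Jacobian. This pairing is bilinear, is compatible with correspondences, and vanishes on torsion classes.

Suppose that $D=\sum n_jP_j$, where each $P_j$ is given by $E'$ with some structure of level $2n$. Then $P_j$ lies in
the residue disc of a cusp, of width $h_j\mid2n$. The standard parameter $u$ at that cusp takes at $P_j$ a value $u_j$
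with $u_j^{h_j}=t$. Write $\omega=\sum_{m\geq1}a_{m,j}u^m\,du/u$ there. Differences of cusps are torsion, by the
Manin--Drinfeld theorem. Therefore
\begin{equation}\label{eq local}
\Log(D,\omega)=\sum_jn_j\sum_{m\geq1}\frac{a_{m,j}}m\,u_j^m\,.
\end{equation}
Here we use that the cusps lie in the smooth locus of the integral model \cite{DR}, which maps to the N\'eron model of
the Jacobian. This holds for $X_0(2n)$, even when $q=n$, and for every curve of level $2n$ when $q\neq n$. Note that
$\val(u_j)=2n\nu/h_j\geq 1$, and that $\val(m)<m-1$ for $m\geq2$. If all the $a_{m,j}$ are integral, it follows that
\begin{equation}\label{eq leading}
\Log(D,\omega)=\sum_{h_j=2n}n_ja_{1,j}u_j+(\text{an element of valuation}>\nu)\,.
\end{equation}

Now let $N=2n$ or $2n^2$. We identify a form $g\in S_2(\Gamma_0(N))$ with the differential $2\pi i\,g(z)\,dz$. If $f$
is a newform of level $N_f\mid N$, then $n\mid N_f$, so $N/N_f$ is squarefree. Hence $S_2(\Gamma_0(N))$ has a basis
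consisting of the forms
\[
g(z)=\sum_{d\mid N/N_f}\epsilon(d)\,d\,f(dz)\,,\qquad \epsilon\ \text{multiplicative with values}\ \pm1\,.
\]
We call these forms {\em basic}. Their coefficients are algebraic integers, and the first one is $1$. They are common
eigenvectors of the $T_\ell$ with $\ell\nmid N$ and of the Atkin--Lehner involutions, with distinct systems of
eigenvalues.

\begin{lemma}\label{lem Kato}
Let $g$ be a basic form with $\int_{-r}^{r}g\neq0$ for some $r\in\frac1{10}\Z$. Let $D$ be a divisor of degree $0$ on
$X_0(N)$ such that
\begin{equation}\label{eq Galois}
sD=\chi_{-\delta}(s)D\qquad\text{for all } s\in G_k\,.
\end{equation}
Then $\Log(D,g)=0$.
\end{lemma}
{\em Proof of the lemma}. Let $f$ be the newform underlying $g$, and let $\psi,\bar\psi$ be the two odd Dirichlet
characters modulo $5$. The function $\phi(r)=\int_{-r}^rf$ on $\Q/\Z$ is odd. Suppose that
$L(f,\psi,1)=L(f,\bar\psi,1)=0$. By Birch's formula for twisted $L$-values, $\phi$ then vanishes on $\frac15\Z$. The
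Hecke relation at $2$ reads
\[
a_2(f)\phi(2r)=\phi(r)+\phi(r+\tfrac12)+\phi(4r)\,,
\]
the last term being absent if $N_f$ is even. So $\phi$ vanishes on $\frac1{10}\Z$. This contradicts the hypothesis,
as $\int_{-r}^rg=\sum\epsilon(d)\phi(dr)$.

The two $L$-values are complex conjugates, so neither vanishes. By \cite[Theorem 1]{Shi} the same holds for all Galois
conjugates of $f$. We now apply Kato's theorem \cite[Corollary 14.3]{Kato}: if an abelian variety $\mathcal A/\Q$ is a
quotient of some $J_1(N)$, and $\psi$ is a character of an abelian extension $L/\Q$ with $L(\mathcal A,\psi,1)\neq0$,
then the $\psi$-part of $\mathcal A(L)$ is finite. Take $L=\Q(\zeta_5)$, and let $\mathcal A$ be the variety attached
to $f$. The characters $\psi,\bar\psi$ are exactly those that restrict to $\chi_{-\delta}$ on $G_k$. So every
homomorphism $J_0(N)\to\mathcal A$ over $\Q$ sends the class of $D$ to a torsion point. Since $g$ is a linear
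combination of pull-backs of differentials under such homomorphisms, the lemma follows.

\medskip
{\em Step 2: The case $n\equiv1\pmod4$.}
Here $n\geq13$. Put $N=2n$. The cusps $\pm2/5$ of $X_0(N)$ coincide, so
$e=\{\frac25,\infty\}-\{-\frac25,\infty\}$ is a cycle. We show that its homology class is not zero.

Put $r=(n+1)/2$ and $s=n-2$. Then $rs\equiv-1\pmod N$ and
\[
5<r<2N/5<s<N/2\,.
\]
The element of $\Gamma_0(N)$ with rows $(s,-(rs+1)/N)$ and $(N,-r)$ sends $(r+i)/N$ to $(s+i)/N$. So the horizontal
segment joining these two points is a loop on $X_0(N)$.

The lifts of $e$ to the upper half-plane $\fH$ are the vertical lines $\mathrm{Re}\,z\equiv\pm2/5\pmod1$, together with
certain semicircles. The segment crosses exactly one of the lines. A semicircle has endpoints with denominators $c$ and
$c'=\pm2c+5d$, where $(c,d)$ is the bottom row of an element of $\Gamma_0(N)$ and $c\neq0$. Its diameter is $5/|cc'|$,
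and $c'$ is odd. If $|c'|\geq3$, its radius is less than $1/N$. If $|c'|=1$, one endpoint is an integer and the diameter
is at most $5/N$. In neither case does it meet the segment. So the loop has intersection number $\pm1$ with $e$, and
there is a basic form $g$ with $\int_{-2/5}^{2/5}g\neq0$.

As $-1$ is a square modulo $n$, the endomorphism $J$ has two eigenlines $L_\pm\subset E'[n]$. By \eqref{eq J}, $G_k$
permutes them according to $\chi_{-1}$. It permutes $C_1,C_2$ according to $\chi_\delta$. So the divisor
\[
D=(E',C_2+L_+)-(E',C_2+L_-)-(E',C_1+L_+)+(E',C_1+L_-)
\]
satisfies \eqref{eq Galois}, and $\Log(D,g)=0$ by Lemma \ref{lem Kato}.

On the other hand, $g$ has the same expansion at all four cusps, up to sign. The points of $D$ that are near the cusp
of width $2n$ are the $(E',C_2+L_\pm)$ with $L_\pm\neq\mu_n$. For such a point, the parameter $u_\pm$ is the $2n$-th
root of $t$ that generates $C_2+L_\pm$. If there is only one such point, \eqref{eq leading} shows that $\Log(D,g)$ has
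valuation $\nu$, a contradiction.

If there are two, then inertia at $\fq$ preserves the three distinct lines $L_+,L_-,\mu_n$, and so it acts on $E'[n]$
by scalars. It acts trivially on $E'[n]/\mu_n$, hence also on $\mu_n$, and so $q\neq n$. Now $u_+^n=u_-^n$, both being
the square root of $t$ that generates $C_2$. Thus $u_-/u_+$ is a primitive $n$-th root of unity, and
$\val(u_+-u_-)=\nu$. Again \eqref{eq leading} gives a contradiction.

\medskip
{\em Step 3: The case $n\equiv3\pmod4$. An intersection number.}
We first observe that
\begin{equation}\label{eq q}
q\nmid n(n^2-1)\,.
\end{equation}
Indeed, over the unramified quadratic extension of $k_\fq=\Q_q$, the Galois action on $E'[n]$ commutes with $J$. So it
takes values in the field $\F_n[J]$. It also preserves the line $\mu_n$ and is trivial on the quotient. Hence it is
trivial, and this extension contains $\mu_n$. Thus $q\equiv\pm1\pmod n$. As $q$ is odd, $q\geq2n-1>n+1$, which proves
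\eqref{eq q}.

We identify the quadratic form $aX^2+bXY+cY^2$ with the matrix
\[
[a,b,c]=\begin{pmatrix}-b/2&-c\\ a&b/2\end{pmatrix}\,.
\]
Conjugation by $\gamma\in\SL_2(\Z)$ then corresponds to the substitution $\gamma^{-1}$. We use the invariant pairing
\[
\langle[A,B,C],[a,b,c]\rangle=-\mathrm{tr}\bigl([A,B,C]\,[a,b,c]\bigr)=Ac+Ca-Bb/2\,.
\]
Let $\Omega$ and $\Omega'$ be the sets of forms over $\F_n$ of discriminant $-4$ and $25$, respectively. Each is a
single orbit under $G=\PGL_2(\F_n)$, and even under $\SL_2(\F_n)$. The stabilizers in $G$ are a non-split and a split
torus, respectively. From here on $I$ denotes a variable element of $\Omega$.

Let $X$ (resp.\ $X'$) be the compactified modular curve over $\Q$ that classifies elliptic curves with a subgroup of
order $2$ and an endomorphism of the $n$-torsion in the class $\Omega$ (resp.\ $\Omega'$). Both curves have an
involution $w$, which changes the sign of the endomorphism. Let $\Gamma\subset\SL_2(\Z)$ be the group of matrices with
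even upper right entry. We give $\C/(\Z\tau+\Z)$ the subgroup $\langle\tau/2\rangle$ and the basis $(\tau/n,1/n)$.
Then, apart from the cusps,
\[
X(\C)=\Gamma\backslash(\fH\times\Omega)\,,\qquad X'(\C)=\Gamma\backslash(\fH\times\Omega')\,.
\]
A differential on $X$ is thus a family $(\omega_I)_{I\in\Omega}$ of differentials on $\fH$ with
$\gamma^*\omega_{\gamma I\gamma^{-1}}=\omega_I$, and similarly for $X'$.

An endomorphism in the class $\Omega'$ amounts to an ordered pair of distinct lines. This gives the usual isomorphism
$X'\cong X_0(2n^2)$ over $\Q$, under which $w$ is the Atkin--Lehner involution $w_{n^2}$. On the sheet
$\fH\times\{H_0\}$, where $H_0=[0,5,0]$, the isomorphism is $z=\tau/2n$.

Every $G$-orbit in $\Omega\times\Omega'$ defines a correspondence between $X$ and $X'$ over $\Q$. (Correspondences of
this kind underlie Chen's isogeny \cite{Chen98,dSE}.) We combine them into a finite Fourier transform. For a primitive
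$n$-th root of unity $\xi$, put
\[
M=\bigl(\xi^{\langle I,H\rangle}\bigr)_{I\in\Omega,\,H\in\Omega'}\,.
\]
This matrix maps differentials and homology classes on $X'$ to those on $X$, by the rules
\[
(Mg)_I=\sum_H\xi^{\langle I,H\rangle}g_H\,,\qquad M(\ell,H)=\sum_I\xi^{\langle I,H\rangle}(\ell,I)\,,
\]
where $\ell$ is a path between cusps. Its transpose $M^t$ acts in the opposite direction, and composition of these
operators is multiplication of matrices.

Next we define a cycle on $X'$. For an integral form $H=[a,b,c]$ of discriminant $25$, put
\[
H\{\tau\}=\frac{a|\tau|^2+b\,\mathrm{Re}\,\tau+c}{\mathrm{Im}\,\tau}\,.
\]
This is invariant under the simultaneous action of $\SL_2(\Z)$ on $H$ and $\tau$. Let $\ell_H$ be the geodesic
$H\{\tau\}=0$, oriented as the boundary of the region $H\{\tau\}<0$. Put $H_\pm=[0,5,\mp3]$ and
\[
e=(\ell_{H_+},H_+)-(\ell_{H_-},H_-)\,.
\]
Choose $h$ with $nh\equiv3\pmod{10}$. Translations in $\Gamma$ carry $H_\pm$ to $[0,5,\mp nh]$, which is $H_0$ modulo
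$n$. Hence, on $X_0(2n^2)$,
\begin{equation}\label{eq e}
e=\{h/10,\infty\}-\{-h/10,\infty\}\,.
\end{equation}
The cusps $\pm h/10$ coincide, so $e\in H_1(X',\Z)$.

Let $\cH_\pm$ be the $\Gamma$-orbit of the integral form $H_\pm$. The two orbits are distinct. Indeed, an element
carrying $H_+$ to $H_-$ would fix the endpoint $\infty$ of their geodesics and so be an even translation, whereas
$3\not\equiv-3\pmod{10}$. For the same reason the stabilizers of $H_\pm$ are $\{\pm1\}$. Define $\kappa=\pm1$ on
$\cH_\pm$. The substitutions $Y\mapsto Y+X$ (twice) and $X\mapsto X-2Y$ give
\[
[0,5,-3]\sim[2,-1,-3]\sim[-2,-7,-3]\sim[-2,1,3]=-[2,-1,-3]\,.
\]
The map $[a,b,c]\mapsto[-a,b,-c]$ interchanges the two orbits. So both orbits are stable under $H\mapsto-H$. As
$\ell_{-H}$ is $\ell_H$ reversed, we conclude that
\begin{equation}\label{eq odd}
we=-e\,.
\end{equation}
Every form $[a,b,c]$ in $\cH_\pm$ is primitive, has $a$ even and $b,c$ odd, and takes only values
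$\equiv0,\pm2\pmod5$. In particular $a\neq\pm4$. Up to sign, the forms with $|a|<6$ are therefore the following:
\begin{equation}\label{eq table}
\begin{array}{lll}
{[0,5,c]}\,, & c\equiv\mp3\pmod{10}\,, & \kappa=\pm1\,;\\[2pt]
{[2,b,(b^2-25)/8]}\,, & b\equiv\mp1\pmod8\,, & \kappa=\pm1\,.
\end{array}
\end{equation}

\begin{lemma}\label{lem inter}
Write $[m]=\xi^m-\xi^{-m}$. There is a loop on $X$ whose intersection number with $Me$ is
\[
\pm\,2\,\frac{[1]\,[3]\,[5]\,[6]}{[10]}\,.
\]
In particular, $Me\neq0$ in $H_1(X,\overline\F_q)$.
\end{lemma}
{\em Proof of the lemma}. Let $\tau_0=(-1+i)/2$, the fixed point of $I_1=[2,2,1]$. The matrix
\[
\begin{pmatrix}1&n\\0&1\end{pmatrix}I_1=\begin{pmatrix}2n-1&n-1\\2&1\end{pmatrix}\in\Gamma
\]
sends $\tau_0$ to $\tau_0+n$ and commutes with $I_1$ modulo $n$. So the horizontal segment from $\tau_0$ to $\tau_0+n$,
on the sheet $\fH\times\{I_1\}$, is a loop on $X$. The pull-back of $Me$ to this sheet is
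\[
\sum_{H\in\cH_+\cup\cH_-}\kappa(H)\,\xi^{\langle I_1,H\rangle}\,\ell_H\,.
\]
The numbers $H\{\tau_0\}=a-b+2c$ and $H\{\tau_0+n\}$ are odd integers, and both are congruent to
$\langle I_1,H\rangle$ modulo $n$. We group $H$ with $-H$. Up to an overall sign, the intersection number is
\[
\sum_{\pm H}\kappa(H)\,\bigl[\langle I_1,H\rangle\bigr]\,
\bigl(\mathbf 1_{H\{\tau_0\}<0}-\mathbf 1_{H\{\tau_0+n\}<0}\bigr)\,.
\]
If $|a|\geq6$, then $\ell_H$ has radius $5/(2|a|)<1/2$ and misses the segment. So only the forms \eqref{eq table}
contribute.

For $a=2$ we have
\[
H\{\tau_0\}=\frac{(b-2)^2-21}4\,,\qquad H\{\tau_0+n\}=\frac{(b+4n-2)^2-21}4\,.
\]
The first is negative for $b=-1$ (value $-3$, $\kappa=1$) and for $b=1$ (value $-5$, $\kappa=-1$). The second is
negative for $b=3-4n$ (value $-5$, $\kappa=1$) and for $b=5-4n$ (value $-3$, $\kappa=-1$). These four forms contribute
$2([5]-[3])$.

For $a=0$ the condition is $2c-5<0<2c-5+10n$. It holds for $c=-10j-3$ ($\kappa=1$) and $c=-10j-7$ ($\kappa=-1$), where
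$0\leq j\leq(n-3)/2$. These forms contribute
\[
\sum_j\bigl([20j+19]-[20j+11]\bigr)=\frac{[4]}{[10]}\sum_j\bigl([20j+25]-[20j+5]\bigr)=-\frac{2[4][5]}{[10]}\,,
\]
because the last sum telescopes to $[10n-5]-[5]=-2[5]$.

Since $[10]/[5]=\xi^5+\xi^{-5}$, the total is
\[
\frac{2[5]}{[10]}\bigl([10]-[8]-[4]+[2]\bigr)=\frac{2[5]}{[10]}\,[1]\,[3]\,[6]\,.
\]
Finally, $q\nmid2n$, so $2$ is a unit and so is $[m]$ whenever $n\nmid m$. As $n\geq7$, the intersection number is a
unit. This proves the lemma.

\medskip
{\em Step 4: The case $n\equiv3\pmod4$. End of the proof.}
Let $P_j=(E',C_j,J)\in X$ for $j=1,2$. Put $\zeta=e^{2\pi i/n}$, and choose a $2n$-th root $u_2$ of $t$ with
$C_2=\langle u_2^n\rangle$. Let $I_0=[A_0,B_0,C_0]\in\Omega$ be the matrix of $J$ in the basis $(u_2^2,\zeta)$. Then
$P_2$ lies near the cusp $(\infty,I_0)$, of width $2n$, and the parameter $u=e^{\pi i\tau/n}$ takes the value $u_2$ at
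$P_2$. Since $C_1=\mu_2$, the point $P_1$ lies near a cusp of width dividing $n$.

As $-4$ is not a square modulo $n$, every form in $\Omega$ has non-zero first coefficient. So we may, and do, choose
$\xi$ such that
\[
\xi^{10A_0}=\zeta\,.
\]
Put $\Theta=M^tM$. This matrix is symmetric, and it is real because $\Omega=-\Omega$. As an operator on $X'$ it commutes
with $w$. It also commutes with $w_2$ and with the $T_\ell$ for $\ell\nmid2n$, because an isogeny of degree prime to $n$
identifies the $n$-torsion of two curves and preserves traces. Hence $\Theta g=\lambda_gg$ for every basic form $g$ of
level $2n^2$. Being an eigenvalue of the matrix $\Theta$, the number $\lambda_g$ is a real algebraic integer. We also
have $\Theta\bar g=\lambda_g\bar g$.
\begin{quote}
{\em First Claim}: There is a basic form $g$ with $\int_eg\neq0$ for which $\lambda_g$ is a unit.
\end{quote}
Proof: By \eqref{eq q}, $q$ does not divide the order of $G$. So the representations of $G$ over $\overline\F_q$
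decompose as they do over $\C$. We use the following facts from the character table of $G$ (compare \cite{Chen98,dSE}).
Every irreducible representation is self-dual. The permutation representation on $\Omega$ has no repeated constituent
and does not contain the Steinberg representation. The one on $\Omega'$ is the sum of that on $\Omega$ and two copies of
the Steinberg representation.

The reduction of $M$ therefore kills the Steinberg part of $\overline\F_q^{\,\Omega'}$. Let $V$ be any other irreducible
constituent, and suppose that $MV\neq0$. Then $MV$ is a self-dual isotypic component of $\overline\F_q^{\,\Omega}$, so
the dot product is non-degenerate on it. Hence $\Theta=M^tM$ is not zero on $V$, and it acts there as a non-zero scalar.
Consequently there is a polynomial $P$ over $\overline\F_q$ such that
\[
P(0)\neq0\,,\qquad MP(\Theta)=0\,.
\]

Now consider the class $\prod_g(\Theta-\lambda_g)\,e$, the product being over the basic forms with $\int_eg\neq0$. Every
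basic form, and the complex conjugate of every basic form, has integral zero over this class. So the class is zero. If
none of these $\lambda_g$ were a unit, we would get $\Theta^re=0$ in $H_1(X',\overline\F_q)$ for some $r\geq0$. Since
$P(T)$ and $T^r$ are coprime, $e$ would then lie in the image of $P(\Theta)$. So $Me$ would vanish in
$H_1(X,\overline\F_q)$, contrary to Lemma \ref{lem inter}.

We fix such a form $g$ and put $\omega=Mg$.
\begin{quote}
{\em Second Claim}: The expansions of $\omega$ at all cusps are integral, and its first coefficient at $(\infty,I_0)$
is a unit.
\end{quote}
Proof: The form $g_{H_0}$ has level $\Gamma(2n)$ and an integral expansion at $\infty$. As $q\nmid2n$, all its
translates under $\SL_2(\Z)$ have integral expansions, by the expansion principle \cite[\S1.6]{Katz}. Every expansion of
$\omega$ is a $\Z[\xi]$-linear combination of these.

Let $a_1(I)$ be the first coefficient of $\omega_I$ in the parameter $u$. The translation $\tau\mapsto\tau+2x$
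multiplies $u$ by $\zeta^x$ and carries $I=[A,B,C]$ to $I^{(x)}=[A,B-4Ax,*]$. Hence
\[
a_1(I^{(x)})=\zeta^{-x}a_1(I)\,,\qquad \langle I^{(x)},H_0\rangle=\langle I,H_0\rangle+10Ax\,.
\]
As $x$ runs modulo $n$, the form $I^{(x)}$ runs through the elements of $\Omega$ with first coefficient $A$. Compare the
first coefficients in $(M^t\omega)_{H_0}=\lambda_gg_{H_0}$. By the choice of $\xi$, the terms with $A\neq A_0$ sum to
zero, and
\[
\lambda_g=\sum_{I\in\Omega}\xi^{\langle I,H_0\rangle}a_1(I)=n\,\xi^{\langle I_0,H_0\rangle}a_1(I_0)\,.
\]
So $a_1(I_0)$ is a unit.
\begin{quote}
{\em Third Claim}: $\Log(P_2-P_1,\omega)=0$.
\end{quote}
Proof: By \eqref{eq J}, the divisor $D=P_2-wP_2-P_1+wP_1$ on $X$ satisfies \eqref{eq Galois}. For $m\in\F_n$, let $R_m$
be the correspondence from $X$ to $X'$ defined by $\langle I,H\rangle=m$. It is defined over $\Q$, so the divisor $R_mD$
of degree $0$ also satisfies \eqref{eq Galois}. By \eqref{eq e}, Lemma \ref{lem Kato} applies to $g$, and
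\[
\Log(D,\omega)=\sum_m\xi^m\,\Log(R_mD,g)=0\,.
\]
By \eqref{eq odd} and $\int_eg\neq0$, we have $w^*g=-g$, and hence $w^*\omega=-\omega$. So
$\Log(D,\omega)=2\,\Log(P_2-P_1,\omega)$, which proves the claim.

By the Second Claim and \eqref{eq leading}, however, $\Log(P_2-P_1,\omega)$ has valuation $\nu$ and is therefore not
zero. This contradiction proves Theorem \ref{th cusp}, and with it Theorem \ref{th main}.
\end{proof}

\end{document}
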